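\documentclass[10pt,final,twocolumn,journal,twoside]{IEEEtran}

\newtheorem{Thm}{Theorem}

\usepackage{amsmath}
\usepackage{amssymb}

\title{A Short Proof of the Flow Characterization \\
of Multicast over Coded Packet Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

\begin{abstract}
Lun et al.\ reduced minimum-cost multicast over coded packet networks to
an optimization over flows: a vector of link rates supports a multicast
of rate $R$ exactly when it supports a flow of value $R$ to each sink
separately. They deduced this from two earlier coding theorems, one for
wireline networks and one for lossy wireless networks. We give a short
proof of both cases from first principles.

Nodes send random binary sums of the packets that they hold. Following
Haeupler, we track one non-zero message, and we record only the time at
which each node first holds a non-zero packet. These times take
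polynomially many values. When they are used as node potentials, flow
conservation shows that any value that leaves out a sink requires about
$Rn$ fair coins to come up zero, where $n$ is the duration of the code.
A union bound finishes the proof. No path decomposition, time-expanded
graph, extension field, or queueing theory is needed, and cycles require
no separate treatment.
\end{abstract}

\begin{IEEEkeywords}
Communication networks, max-flow min-cut theorem, multicast, network
coding, network optimization, wireless networks
\end{IEEEkeywords}

\section{Introduction}

When a packet network only routes, the sinks of a multicast compete for
its links: packets meant for one sink take up room that another could
have used. When nodes may code, the competition disappears, and link
rates that suffice for each sink alone suffice for all of them together.
This fact is the foundation of the work of Lun et al.\ \cite{lrm06} on
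minimum-cost multicast. Their Theorems~1 and~2 state, for wireline and
wireless networks respectively, that the usable rate vectors are the
feasible points of a flow problem.

The proofs in \cite{lrm06} are brief because they call on coding
theorems proved elsewhere. The wireline case rests on the theorem of
Ahlswede et al.\ \cite{acl00}, which was later reproved by algebraic
methods (e.g., \cite{lyc03, kom03, jsc05, hmk06}). The wireless case
rests on the theorem of Lun, M\'edard, Koetter, and Effros \cite{lmk08},
whose proof passes through fluid limits of queueing networks. Our aim is
to replace all of this with one elementary count.

The code that we use is the familiar random linear code with buffering
\cite{cwj03, lmk08}, over the binary field. Our starting point is the
projection analysis of Haeupler \cite{hae11}, which follows a single
vector as it floods the network and then takes a union bound over
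vectors. That analysis leaves one quantity to be estimated, namely, the
probability that the flood misses a sink. We observe that the flood is
described by one arrival time per node, and that summing over these
times gives the exact exponent from the flow constraints in one line.

We assume no coding theorem. The only classical result that we use is
the max-flow min-cut theorem for ordinary flows \cite{fof56}. It enters
only in the converse, and its short proof is included in the Appendix.

Section~\ref{sec:wireline} proves the theorem for wireline networks, and
Section~\ref{sec:wireless} extends the proof to lossy broadcast links.
Section~\ref{sec:comparison} sets the argument beside earlier ones and
identifies what is borrowed from them. Section~\ref{sec:conclusion}
concludes.

\section{Wireline packet networks}
\label{sec:wireline}

Let $\mathcal{G} = (\mathcal{N}, \mathcal{A})$ be a finite directed
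graph, possibly with cycles, whose arcs are lossless links. A source $s$
is to send at a real rate $R > 0$ to a non-empty set of sinks
$T \subset \mathcal{N} \setminus \{s\}$. A subgraph is a vector $z$ of
non-negative real injection rates $z_{ij}$. As in \cite{lrm06}, all
subgraphs under consideration lie in a given constraint set $Z$, and $f$
is a cost function. The optimization problem is
\begin{equation}
\begin{aligned}
&\text{minimize } f(z) \text{ over } z \in Z \text{ subject to} \\
&\quad 0 \le x_{ij}^{(t)} \le z_{ij},
  \qquad \forall\, (i,j) \in \mathcal{A},\ t \in T, \\
&\quad \sum_{\{j | (i,j) \in \mathcal{A}\}} x_{ij}^{(t)}
  - \sum_{\{j | (j,i) \in \mathcal{A}\}} x_{ji}^{(t)} = \sigma_i^{(t)}, \\
&\hspace{11em} \forall\, i \in \mathcal{N},\ t \in T,
\end{aligned}
\label{eqn:wireline}
\end{equation}
where $\sigma_s^{(t)} = R$, $\sigma_t^{(t)} = -R$, and
$\sigma_i^{(t)} = 0$ for all other $i$.

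A code of duration $n$ injects finitely many packets, of
$\lambda \ge 1$ bits each, at times in $(0,n]$. The source starts with a
message that is uniform over $2^{\lambda r n}$ values, and $r$ is the
rate of the code. Each packet is an arbitrary, possibly randomized,
function of what its sender held strictly before injecting it. Packets
are delayed by at most a constant $D \ge 0$, and the sinks decode from
what they receive before time $n$. The schedule of injections and
receptions and the random choices of the code are jointly independent of
the message; as in \cite{lrm06}, timing carries no information.

We say that $z$ \emph{supports} rate $R$ if there is a sequence of codes
with $n \to \infty$ and $\liminf r \ge R$ such that the probability of a
decoding error at any sink tends to zero and the number of packets
injected into each arc $(i,j)$, divided by $n$, tends to $z_{ij}$ in
probability. This is the meaning that we give to ``arbitrarily close''
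in \cite[Theorem~1]{lrm06}.

\begin{Thm}
A subgraph $z \in Z$ supports rate $R$ if and only if it is part of a
feasible solution of problem (\ref{eqn:wireline}). In that case, for any
packet length, there are binary linear codes of rate
$R - O((\log n)/n)$ that never err.
\label{thm:wireline}
\end{Thm}

\begin{IEEEproof}
Suppose first that $(x,z)$ is feasible. In the first two steps, the
schedule is fixed but arbitrary, and a packet may even have several
receivers. Let $P$ be the number of packets injected.

\emph{The code.} The source stores $k$ message packets, and every node
stores all that it receives. Each injected packet is the binary sum of a
fresh, uniformly random subset of its sender's store. The code treats
all bit positions alike, so we may take packets to be single bits. Sink
$t$ then receives $G_t w$, where $w \in \mathbb{F}_2^k$ is the message
and the matrix $G_t$ is determined by the subsets. Say that the code
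\emph{fails} if some $w \neq 0$ makes some sink receive only zeros. If
it does not fail, then every $G_t$ is injective.

\emph{The union bound.} Fix $w \neq 0$, and call a node \emph{lit} once
it stores a 1. The \emph{lighting time} of a node is the time at which
it becomes lit, or $n$ if it is not lit before $n$. Call a vector
$\tau \in [0,n]^{\mathcal{N}}$ \emph{bad} if $\tau_s = 0$ and
$\tau_t = n$ for some $t \in T$. If a sink receives only zeros, then the
vector of lighting times is bad.

Fix a bad $\tau$. Call a packet \emph{critical} if it is injected by a
node $i$ strictly after $\tau_i$ and received by some node $j$ strictly
before $\tau_j$. The set of critical packets depends only on $\tau$ and
the schedule; let $m(\tau)$ be its size. For the lighting times to equal
$\tau$, each critical packet must be sent by a lit node and must
nevertheless be 0. But a packet sent by a lit node is a fair coin,
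whatever subsets were chosen before, since including or excluding one
stored 1 flips the sum. Revealing the subsets in order of injection, we
see that the lighting times equal $\tau$ with probability at most
$2^{-m(\tau)}$.

The lighting time of a node other than $s$ is either $n$ or one of its
at most $P$ reception times, so at most $(P+1)^{|\mathcal{N}|}$ vectors
can occur. Summing over the bad ones and over the $2^k - 1$ choices of
$w$ gives
\begin{equation}
\Pr(\text{failure}) < 2^{k - m} (P+1)^{|\mathcal{N}|},
\quad m := \min_{\tau \text{ bad}} m(\tau).
\label{eqn:union}
\end{equation}

\emph{The count.} Now inject into each arc $(i,j)$ with $z_{ij} > 0$ at
the positive multiples of $1/z_{ij}$, so that $P = O(n)$. Let $\tau$ be
bad, with $\tau_t = n$. Packets injected into $(i,j)$ during
$(\tau_i, \tau_j - D)$ are critical, and there are at least
$z_{ij}(\tau_j - \tau_i)^+ - z_{ij}D - 1$ of them, where
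$y^+ := \max(y,0)$. Hence, with the constant
$\Delta := \sum_{(i,j) \in \mathcal{A}} (z_{ij}D + 1)$,
\begin{equation}
\begin{split}
m(\tau) + \Delta
&\ge \sum_{(i,j) \in \mathcal{A}} z_{ij} (\tau_j - \tau_i)^+ \\
&\ge \sum_{(i,j) \in \mathcal{A}} x_{ij}^{(t)} (\tau_j - \tau_i)
= R(\tau_t - \tau_s) = Rn ,
\end{split}
\label{eqn:count}
\end{equation}
where the first equality is conservation of flow. Take
\[
k = \lfloor Rn - \Delta - |\mathcal{N}| \log_2 (P+1) \rfloor
= Rn - O(\log n).
\]
By (\ref{eqn:union}), failure has probability less than 1. So some
choice of the subsets does not fail, and it is the required code.

\emph{The converse} is the usual cut-set bound. Call
$S \subset \mathcal{N}$ a \emph{cut} if it contains $s$ and omits a
sink, and let $c(S)$ be the sum of $z_{ij}$ over the arcs leaving $S$.
Given any code, let $C$ be the number of packets sent from $S$ to its
complement. Condition on the schedule and on the code's random choices.
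By induction on time, everything held outside $S$ is a function of the
contents of these $C$ packets. A sink outside $S$ therefore has at most
$2^{\lambda C}$ possible outputs, and it is correct with probability at
most
\begin{equation}
\mathbb{E}\bigl[\min\{1, 2^{\lambda(C - rn)}\}\bigr].
\label{eqn:cutset}
\end{equation}
If $z$ supports rate $R$, then $C/n \to c(S)$ in probability, and
(\ref{eqn:cutset}) would tend to zero if $c(S) < R$. So $c(S) \ge R$ for
every cut, and the max-flow min-cut theorem provides the flows
$x^{(t)}$.
\end{IEEEproof}

Two links in tandem, $s \to a \to t$, with $D = 0$, show the whole
mechanism. Suppose that $a$ becomes lit at time $u$ and that $t$ never
does. Then about $z_{sa}u$ coins came up zero on the first link, and
about $z_{at}(n-u)$ on the second. Whatever $u$ is, the total is at
least about $n \min(z_{sa}, z_{at})$, and there are only $O(n)$ choices
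for $u$.

\section{Wireless packet networks}
\label{sec:wireless}

The network is now a finite directed hypergraph
$\mathcal{H} = (\mathcal{N}, \mathcal{A})$. A packet injected by node
$i$ into hyperarc $(i,J)$ reaches some subset of $J$, possibly empty.
Let $A_{iJK}(u)$ count the packets injected into $(i,J)$ during $(0,u]$
that reach exactly the set $K \subset J$. As in \cite{lmk08}, we assume
that, when the network is operated with subgraph $z$, these counts are
finite and have average rates,
\[
\lim_{u \to \infty} A_{iJK}(u)/u = z_{iJK} \quad \text{a.s.},
\]
so that $z_{iJ} = \sum_{K \subset J} z_{iJK}$. Losses may be correlated
in any way, across links and over time. The schedule, which now includes
the losses, is independent of the message and of the subsets drawn by
our code. Delays need not be bounded: we require only that the largest
delay $D(n)$ of a packet injected by time $n$ be $o(n)$ a.s.

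Define $b_{iJK}$ by
\[
z_{iJ} b_{iJK} = \sum_{\{L \subset J | L \cap K \neq \emptyset\}} z_{iJL},
\]
with $b_{iJK} := 0$ if $z_{iJ} = 0$. The optimization problem of
\cite{lrm06} is
\begin{equation}
\begin{aligned}
&\text{minimize } f(z) \text{ over } z \in Z,\ x \ge 0 \text{ subject to} \\
&\quad \sum_{j \in K} x_{iJj}^{(t)} \le z_{iJ} b_{iJK}, \\
&\hspace{7em} \forall\, (i,J) \in \mathcal{A},\ K \subset J,\ t \in T, \\
&\quad \sum_{\{J | (i,J) \in \mathcal{A}\}} \sum_{j \in J} x_{iJj}^{(t)}
  - \sum_{\{(j,I) \in \mathcal{A} | i \in I\}} x_{jIi}^{(t)}
  = \sigma_i^{(t)}, \\
&\hspace{12em} \forall\, i \in \mathcal{N},\ t \in T.
\end{aligned}
\label{eqn:wireless}
\end{equation}

We define ``$z$ supports rate $R$'' as before, with
$A_{iJK}(n)/n \to z_{iJK}$ in probability along the sequence of codes.
Thus the codes inject at rates approaching $z_{iJ}$ and meet the losses
that the coefficients $b_{iJK}$ describe. As in \cite{lmk08}, packets
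may be long enough to make a header negligible.

A packet \emph{crosses} a cut $S$ if it is sent from $S$ and received by
some node outside $S$. Let $C_S(u)$ count such packets injected by time
$u$. Its average rate is
\[
c(S) := \sum_{\substack{(i,J) \in \mathcal{A} \\ i \in S}}
\ \sum_{\substack{L \subset J \\ L \not\subset S}} z_{iJL}
= \sum_{\substack{(i,J) \in \mathcal{A} \\ i \in S}}
z_{iJ} b_{iJ(J \setminus S)} .
\]

\begin{Thm}
A subgraph $z \in Z$ supports rate $R$ in $\mathcal{H}$ if and only if
it is part of a feasible solution of problem (\ref{eqn:wireless}).
\label{thm:wireless}
\end{Thm}

\begin{IEEEproof}
Suppose that $(x,z)$ is feasible. If $S$ is a cut omitting the sink $t$,
then summing the conservation constraints over $S$ gives
\[
R \le \sum_{\substack{(i,J) \in \mathcal{A} \\ i \in S}}
\ \sum_{j \in J \setminus S} x_{iJj}^{(t)} \le c(S).
\]
Use the same code as before, and condition on the schedule. Bound
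(\ref{eqn:union}) still applies, so only the count has to be redone.
Since average rates exist, we have, almost surely, $P = O(n)$ and
\[
\eta(n) := \max_S \sup_{0 \le u \le n} |C_S(u) - c(S)u| = o(n).
\]

Let $\tau$ be bad, and let $0 = u_0 < \cdots < u_h = n$ be its distinct
entries, so that $h < |\mathcal{N}|$. For $l = 1, \ldots, h$, the set
$S_l := \{i \,|\, \tau_i \le u_{l-1}\}$ is a cut, and every node $j$
outside it has $\tau_j \ge u_l$. Hence every packet that crosses $S_l$
and is injected during $(u_{l-1}, u_l - D(n))$ is critical. There are at
least $R(u_l - u_{l-1} - D(n)) - 2\eta(n)$ such packets. These time
intervals are disjoint, so
\[
m \ge Rn - |\mathcal{N}| \bigl(R D(n) + 2\eta(n)\bigr) = Rn - o(n).
\]
Fix $0 < r < R$ and take $k = \lfloor rn \rfloor$. By (\ref{eqn:union}),
the conditional probability of failure tends to zero almost surely. By
bounded convergence, so does the unconditional probability.

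To let the sinks learn $G_t$, which now depends on the losses, we use
the header of \cite{cwj03}: prefix the $l$th message packet with the
$l$th unit vector of $\mathbb{F}_2^k$. The headers received by $t$ are
then the rows of $G_t$. With payloads of $k^2$ bits, the rate is
$(k/n) \cdot k/(k+1)$, which tends to $r$. Letting $r$ increase to $R$
sufficiently slowly shows that $z$ supports rate $R$.

Conversely, suppose that $z$ supports rate $R$. Bound
(\ref{eqn:cutset}) holds with $C = C_S(n)$, by the same argument, so
$c(S) \ge R$ for every cut. To obtain flows, form an ordinary graph on
$\mathcal{N}$ and new nodes $v_{iJL}$, one for each
$(i,J) \in \mathcal{A}$ and $L \subset J$. Give it an arc
$(i, v_{iJL})$ of capacity $z_{iJL}$ and, for each $j \in L$, an arc
$(v_{iJL}, j)$ of capacity $R$.

Fix $t \in T$, let $U$ be a set of nodes of this graph that contains $s$
but not $t$, and put $S := U \cap \mathcal{N}$. Either an arc of the
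second kind leaves $U$, or every $v_{iJL}$ with $L \not\subset S$ lies
outside $U$. The capacity leaving $U$ is at least $R$ in the first case
and at least $c(S) \ge R$ in the second. So there is a flow $y$ of value
$R$ from $s$ to $t$. Set
\[
x_{iJj}^{(t)} := \sum_{\{L \subset J | j \in L\}} y(v_{iJL}, j).
\]
Then $x^{(t)}$ inherits conservation of flow from $y$, and
\[
\sum_{j \in K} x_{iJj}^{(t)}
\le \sum_{\{L \subset J | L \cap K \neq \emptyset\}} y(i, v_{iJL})
\le z_{iJ} b_{iJK} .
\]
Thus $(x,z)$ is feasible.
\end{IEEEproof}

\section{Comparison with earlier proofs}
\label{sec:comparison}

The converse arguments above are standard, and the comparison concerns
achievability. We begin with wireline networks.

Ahlswede et al.\ \cite{acl00} use random codes. In an acyclic network,
they take a union bound over the set of nodes that can distinguish two
given messages; the lit nodes are a linear, time-dependent version of
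that set. For a network with cycles, they unroll the graph in time and
construct a large flow in the unrolled graph. The algebraic proofs
\cite{lyc03, kom03, jsc05, hmk06} work over a field that grows with the
number of sinks. In what is probably their shortest form, one rounds the
rates, finds arc-disjoint paths to each sink, infers that a determinant
is a non-zero polynomial in the coding coefficients, and chooses a point
at which no sink's determinant vanishes. Cycles then call for unrolling,
or for rational functions of a delay variable. In our proof, the real
flow $x^{(t)}$ is used once, as it stands, in (\ref{eqn:count}). We
never have to exhibit a way of delivering packets to even a single sink.

For wireless networks, the saving is larger. The proof in \cite{lmk08}
decomposes a flow into paths, follows innovative packets along each path
as jobs in tandem queues, and takes a fluid limit. Wu \cite{wu06}
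studies connectivity in a time-expanded trellis. Haeupler, Kim, and
M\'edard \cite{hkm11} transform each schedule into an acyclic circuit
and then apply the theorem of \cite{hmk06}. Zhang and Mandayam
\cite{zhm10} obtain the min-cut rate concisely, but within a fluid
approximation of the ranks. In our proof, the passage from wireline to
wireless achievability costs one recount and a header.

The closest earlier work is Haeupler's \cite{hae11}. A node is lit
exactly when, in his terminology, it knows the vector $w$. The fair-coin
observation and the union bound over $w$ are his. He estimates the
flooding time by counting successful rounds with negative binomial tail
bounds. This gives order-optimal stopping times in terms of the min-cut,
and sharp leading constants for certain gossip models. Haeupler et al.\
\cite{hca12} state the reduction for general oblivious networks, with
the tail exponent of the flood as a parameter. What we add is the second
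union bound, over lighting times, together with the count of critical
packets. They show that the exponent is at least $R$ for every schedule
with the given average rates, already over $\mathbb{F}_2$. This is what
turns projection analysis into a proof of the exact coding theorems, and
to our knowledge the combination is new.

The count itself has classical roots. A vector of times, one per node,
describes a cut over time in the sense of Ford and Fulkerson
\cite{fof58}, or a cut of the trellis in \cite{wu06}, and
(\ref{eqn:count}) is weak duality for the maximum flow problem.

\section{Conclusion}
\label{sec:conclusion}

The flow characterization of coded multicast follows from a comparison
of three numbers. There are $2^k$ messages, there are polynomially many
vectors of lighting times, and each vector that leaves out a sink has
probability at most $2^{-Rn + o(n)}$. This comparison proves
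achievability in both theorems of \cite{lrm06}, with cycles, real rates,
delays, broadcast links, and correlated losses.

The argument has a small price. In a lossless network it gives up
$O(\log n)$ packets per block, which does not affect the rate, whereas
the algebraic constructions meet the min-cut exactly on acyclic graphs
with integer capacities. It also relies on nodes keeping what they
receive, so that a lit node stays lit. It would be interesting to find
an equally short count for nodes with small buffers.

\appendix[The max-flow min-cut theorem]

Consider a finite directed graph with finite, non-negative capacities
and distinct nodes $s$ and $t$. Suppose that the arcs leaving any set
that contains $s$ but not $t$ have total capacity at least $R > 0$. Then
there is a flow of value $R$ from $s$ to $t$ \cite{fof56}.

To see this, take a flow of maximum value, which exists by compactness.
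Let $U$ be the set of nodes reachable from $s$ by moving forward along
unsaturated arcs and backward along arcs with positive flow. Then
$t \notin U$, since otherwise the flow could be increased. Arcs leaving
$U$ are saturated and arcs entering $U$ carry nothing, so the value of
the flow equals the capacity leaving $U$, which is at least $R$. Scaling
the flow down gives value exactly $R$.

\begin{thebibliography}{99}

\bibitem{lrm06}
D.~S. Lun, N.~Ratnakar, M.~M\'edard, R.~Koetter, D.~R. Karger, T.~Ho,
E.~Ahmed, and F.~Zhao, ``Minimum-cost multicast over coded packet
networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6,
pp.~2608--2623, 2006; arXiv:cs/0503064.

\bibitem{acl00}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information
flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp.~1204--1216,
2000.

\bibitem{lyc03}
S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,''
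\emph{IEEE Trans. Inf. Theory}, vol.~49, no.~2, pp.~371--381, 2003.

\bibitem{kom03}
R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,''
\emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, pp.~782--795, 2003.

\bibitem{jsc05}
S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and
L.~Tolhuizen, ``Polynomial time algorithms for multicast network code
construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6,
pp.~1973--1982, 2005.

\bibitem{hmk06}
T.~Ho, M.~M\'edard, R.~Koetter, D.~R. Karger, M.~Effros, J.~Shi, and
B.~Leong, ``A random linear network coding approach to multicast,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, no.~10, pp.~4413--4430, 2006.

\bibitem{lmk08}
D.~S. Lun, M.~M\'edard, R.~Koetter, and M.~Effros, ``On coding for
reliable communication over packet networks,'' \emph{Physical
Communication}, vol.~1, no.~1, pp.~3--20, 2008; arXiv:cs/0510070.

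\bibitem{cwj03}
P.~A. Chou, Y.~Wu, and K.~Jain, ``Practical network coding,'' in
\emph{Proc. 41st Allerton Conf. on Communication, Control, and
Computing}, 2003.

\bibitem{hae11}
B.~Haeupler, ``Analyzing network coding gossip made easy,'' in
\emph{Proc. 43rd ACM Symp. on Theory of Computing}, 2011, pp.~293--302;
arXiv:1010.0558.

\bibitem{fof56}
L.~R. Ford, Jr. and D.~R. Fulkerson, ``Maximal flow through a network,''
\emph{Canad. J. Math.}, vol.~8, pp.~399--404, 1956.

\bibitem{wu06}
Y.~Wu, ``A trellis connectivity analysis of random linear network coding
with buffering,'' in \emph{Proc. IEEE Int. Symp. on Information Theory},
2006, pp.~768--772.

\bibitem{hkm11}
B.~Haeupler, M.~Kim, and M.~M\'edard, ``Optimality of network coding in
packet networks,'' arXiv:1102.3569, 2011.

\bibitem{zhm10}
D.~Zhang and N.~B. Mandayam, ``Analyzing random network coding with
differential equations and differential inclusions,'' arXiv:1004.5108,
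2010.

\bibitem{hca12}
B.~Haeupler, A.~Cohen, C.~Avin, and M.~M\'edard, ``Network coded gossip
with correlated data,'' arXiv:1202.1801, 2012.

\bibitem{fof58}
L.~R. Ford, Jr. and D.~R. Fulkerson, ``Constructing maximal dynamic
flows from static flows,'' \emph{Oper. Res.}, vol.~6, no.~3,
pp.~419--433, 1958.

\end{thebibliography}

\end{document}
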